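\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[left=22mm,right=22mm,top=22mm,bottom=24mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\pr{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\tree[1]{\langle #1\rangle}

\title[Anticanonical divisors and degeneration of spectral curves]
{Anticanonical divisors and degeneration of spectral curves of
4-dimensional Painlev\'e-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura determined how the genus two spectral curves of the 40 autonomous
4-dimensional Painlev\'e-type equations degenerate at infinity, by applying Liu's
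algorithm to Weierstrass forms found with a computer.
We give a proof of her theorem that can be checked by hand.
In every case the singular fiber is the sum of an anticanonical divisor of a rational
surface and one smooth curve, and its dual graph is read from the spectral type.
\end{abstract}

\maketitle

\section{Introduction}
The eight Painlev\'e equations are distinguished by the anticanonical divisors of their
spaces of initial conditions~\cite{Ok,Sa1}. In the autonomous limit the spectral curves
form an elliptic fibration, and the same configurations reappear as its fibers at infinity.

In dimension four there is a list of 40 Painlev\'e-type equations~\cite{Sa2,KNS,Ka}.
The spectral curves of their autonomous limits depend on two first integrals $h_1,h_2$.
Nakamura~\cite{Na} restricted these families to a general line in the $(h_1,h_2)$-plane.
She called the fiber at infinity the generic degeneration, and located it in the
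classification of Namikawa and Ueno~\cite{NU}.

\begin{main}[Nakamura; cf.~Theorem~\ref{thm:table}]
For each of the 40 autonomous systems, the generic degeneration has the Namikawa--Ueno type
shown in Table~\ref{table}.
\end{main}

The proof in \cite{Na} treats each system separately. The characteristic polynomial of the
Lax matrix is put into Weierstrass form by computer algebra, its Igusa invariants are
expanded, and Liu's algorithm~\cite{Liu} is applied. One of the 40 computations is outlined
there. We know of no other proof of the whole table.

Our proof does not use the equations of the curves. We blow up a ruled surface until the
spectral curve $C$ is disjoint from the polar divisor $D\in|-K|$ of $dy\wedge dx$.
At an unramified singular point, the graph of $D$ is just the nesting of the parentheses in
the spectral type, and the ramified points are hardly more difficult. The identity
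\[
C\sim D+(K+C)
\]
then exhibits the fiber at infinity: \emph{it is $D+M$, where $M$ is a general member of the
adjoint pencil $|K+C|$} (Theorem~\ref{thm:fiber}). The curve $M$ is elliptic for the matrix
Painlev\'e systems and rational for the others. This explains the extra elliptic curve
observed in \cite{Na}. The tools are the Riemann--Roch, Bertini and Hodge index theorems.
The list of Namikawa and Ueno serves only to name the fibers.

The surface that we use is not new. Separating spectral curves from an anticanonical
divisor is a construction of Rains~\cite{Ra} and of Kontsevich and Soibelman~\cite{KS}.
Ivanics, Stipsicz and Szab\'o~\cite{ISS} used such blow-ups to study the elliptic
fibrations of the 2-dimensional case. Our equality $C^2=2$ is an instance of the known
relation between spectral curves and the index of rigidity~\cite{Ra,Hi}, and the method of
adjoint curves is classical. A relation between the divisors of Rains and the generic
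degenerations is anticipated in the introduction of \cite{Na}, where it is left for later
work. Theorem~\ref{thm:fiber} gives such a relation. For another approach to fibers at
infinity, which starts from a hyperelliptic equation, see Xie~\cite{Xie}.

\subsubsection*{Contents}
Section~\ref{sec:types} recalls the spectral types and the definition of the generic
degeneration. Section~\ref{sec:D} computes $D$. Section~\ref{sec:deg} studies the adjoint
pencil and proves the main theorem. The Appendix describes the Namikawa--Ueno fibers that
occur.

\section{Spectral types of 4-dimensional Painlev\'e-type equations}\label{sec:types}
This section fixes the setting. The notation is that of \cite{KNS,Ka,Na}.

\subsection{Local data}\label{subsec:local}
Each system has an $m\times m$ Lax matrix $A(x)$, with $m\le4$, and spectral curves
\[
\det(yI_m-A(x))=0.
\]
We regard $A(x)\,dx$ and its eigenvalues $y\,dx$ as one-forms on $\pr^1$. Near a singular
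point, $x$ will denote a local coordinate vanishing there. In the autonomous limit gauge
transformations become conjugations, so the Riemann scheme prescribes the polar parts of the
eigenvalues. In a block of ramification index $q$, with $x=s^q$, the form $y\,dx$ is
prescribed up to $O(1)\,ds$. The spectral type records which coefficients coincide.

Let $n$ be the least integer such that $z=x^ny$ is bounded for all eigenvalues $y$.
Three kinds of singular points appear in Table~\ref{table}.

\begin{enumerate}
\item[(a)] \emph{Unramified points.} Here
\[
z=c_0+c_1x+\dots+c_{n-1}x^{n-1}+O(x^n).
\]
Grouping the eigenvalues by their first $j$ coefficients, for $j=1,\dots,n$, gives $n$
partitions of $m$. One writes the last partition and puts parentheses around every group of
each earlier one. Thus $((11))((1))$ stands for the partitions $21$, $21$, $111$.

\item[(b)] \emph{The type $(\cdots(\lambda)\cdots)_2$}, with $2n-3$ pairs of parentheses,
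where $\lambda$ is a partition of $l=m/2$. With $x=s^2$, there are $l$ eigenvalues
\[
z=c_1s+\dots+c_{2n-2}s^{2n-2}+O(s^{2n-1}),\qquad c_1\ne0,
\]
and the others are obtained by $s\mapsto-s$. Only $c_{2n-2}$ varies among these $l$
eigenvalues, and $\lambda$ lists the multiplicities of its values.

\item[(c)] \emph{The type $(1)_q1\cdots1$}, with $2\le q\le m$ and $n=2$. With $x=s^q$, there
are $q$ conjugate eigenvalues
\[
z=cs^{q-1}+\theta s^q+O(s^{q+1}),\qquad c\neq0.
\]
The other $m-q$ are $z=\theta_jx+O(x^2)$, with distinct $\theta_j$.
\end{enumerate}

\subsection{The generic degeneration}
As in \cite{Na}, the parameters of the system are generic. We use this as follows. The
exponent of an eigenvalue $y$ is its coefficient of $x^{-1}$, and the Fuchs relation says
that all the exponents add up to zero. The roots of a proper factor of the characteristic
polynomial would sum to a rational one-form, so by the residue theorem their exponents would
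also add up to zero. Every spectral type in Table~\ref{table} contains a digit $1$, and the
corresponding exponent enters this partial sum either fully or not at all. Hence the new
relation is not a multiple of the Fuchs relation, and it fails for generic exponents.
\emph{The spectral curves are therefore reduced and irreducible.}

The family of spectral curves is parametrized by two independent coefficients $h_1,h_2$ of
the characteristic polynomial. Restrict it to a general line in the $(h_1,h_2)$-plane. The
\emph{generic degeneration} is the fiber of the minimal regular model over the point at
infinity of that line.

\section{Anticanonical divisors of the autonomous systems}\label{sec:D}
In this section we attach a rational surface to each system and find its anticanonical
divisor.

\subsection{Blowing up the ruled surface}
Let $p_i$ be the singular points, with integers $n_i$ as above. Compactify the total space
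of $\Omega^1_{\pr^1}(\sum n_ip_i)$ by a section $S$ at infinity. We obtain a ruled surface
$X_0$ with $S^2=2-\sum n_i$. The spectral curves lie in $X_0$ and miss $S$, so their
self-intersection is $m^2(\sum n_i-2)$. The two-form
$dy\wedge dx=x^{-n}dz\wedge dx$ has no zeros, and its polar divisor is $2S+\sum n_iF_i$,
where $F_i$ is the fiber over $p_i$.

Blow up the points where a spectral curve meets the polar divisor, and repeat until the two
are disjoint. If the polar divisor has multiplicity $k$ at a center, the exceptional curve
is a pole of order $k-1$. Let $X$ be the final surface, $K$ its canonical class,
$D\in|-K|$ the polar divisor, and $C$ the strict transform of the spectral curve.

The components of $D$ are smooth rational curves with normal crossings. We put
\[
K\cdot\Gamma=-2-\Gamma^2
\]
\emph{marks} on a component $\Gamma$. The part of $D$ over a singular point is called its
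\emph{arm}; it is attached to $S$ by the fiber $F$. We need the following trees. The labels
are multiplicities, and each tree is attached by its leftmost vertex.
\[
\xymatrix@R=2mm@C=4mm{
 & & n-1\ar@{-}[r] & n-2\ar@{-}[r] & \cdots\ar@{-}[r] & 1\\
T_n\colon & n\ar@{-}[ru]\ar@{-}[r] & n-1\ar@{-}[r] & n-2\ar@{-}[r] & \cdots\ar@{-}[r] & 1\\
 & & & n-1\\
T_{n-1/2}\colon & n\ar@{-}[r] & 2n-2\ar@{-}[ru]\ar@{-}[r] & 2n-3\ar@{-}[r]
 & \cdots\ar@{-}[r] & 1\\
 & & & & 1\\
U_q\colon & 2\ar@{-}[r] & \cdots\ar@{-}[r] & 2\ar@{-}[ru]\ar@{-}[r] & 1
}
\]
The tree $U_q$ has $q$ vertices labeled $2$. Note that $T_1$ is a single vertex,
$U_1=T_2$ and $U_2=T_{3/2}$. We let $U_0$ stand for two copies of $T_1$.

\begin{lem}\label{lem:arm}
The process above terminates, and its centers depend only on the Riemann scheme. For the
three kinds of singular points, the arm, its marks, and the multiplicities $\mu$ of the
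spectral curve at the centers are as follows.
\begin{enumerate}
\item[(a)] The arm consists of $F$, of multiplicity $n$, and one component for each pair of
parentheses. A pair is joined to the pair immediately enclosing it, or to $F$ if there is
none, and the multiplicity drops by one at each step inward. A pair with $r$ immediate
entries has $r-1$ marks. If the symbol has $r$ outermost entries, $F$ has $r-2$ marks.
The $\mu$ are the parts of the $n$ partitions.
\item[(b)] The arm is $T_{n-1/2}$. If $\lambda$ has $r$ parts, there are $r-1$ marks, all at
the end of the chain $2n-3,\dots,1$. The $\mu$ are $l$, repeated $2n-1$ times, and the parts
of $\lambda$.
\item[(c)] The arm is $U_q$. There are $m-2$ marks, all on one vertex of multiplicity $1$.
The $\mu$ are $m-1$, and $1$ repeated $m+1$ times.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that in coordinates $(u,v)$ the curve is given by roots
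\begin{equation}\label{eq:jet}
v=b_0+b_1u+\dots+b_{k-1}u^{k-1}+O(u^k),
\end{equation}
and that the polar divisor is $k\{u=0\}$ near the points $(0,b_0)$. The multiplicity of the
curve at $(0,b_0)$ is the number of roots that begin with $b_0$. Blow up this point by
$v=b_0+uv'$. These roots become $v'=b_1+\dots+O(u^{k-1})$, so they leave the old component,
and we are in the same situation with $k-1$ in place of $k$. After $k$ rounds the curve is
off the polar divisor. There is one center for each initial segment $(b_0,\dots,b_j)$, and it
lies on the exceptional curve of the preceding segment.

To count marks, note that an exceptional curve starts with self-intersection $-1$ and $F$
starts with $0$. Each center on a curve lowers its self-intersection by one.

(a) This is \eqref{eq:jet} with $(u,v)=(x,z)$ and $k=n$.

(b) Blow up the origin, and then the point where the exceptional curve meets $F$. The curve
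has multiplicity $l$ at both centers. The two new components have multiplicities $n-1$ and
$2n-2$, and the second is $\{u=0\}$ in the chart $u=z$, $v=x/z^2$. On the curve,
\[
v=(c_1+c_2s+\dots+c_{2n-2}s^{2n-3})^{-2}+O(s^{2n-2}).
\]
Expressing $s$ in terms of $u=c_1s+\cdots$ gives \eqref{eq:jet} with $k=2n-2$ and
$b_0=c_1^{-2}\neq0$. The coefficient $c_{2n-2}$ enters only $b_{k-1}$, through the term
$-2c_1^{-2n}c_{2n-2}$. So the roots stay together until the last round, where they separate
according to $\lambda$.

(c) The curve has multiplicity $(q-1)+(m-q)=m-1$ at the origin. Blowing it up gives a
component $E$ of multiplicity $1$. The unramified branches $z/x=\theta_j+O(x)$ need one more
blow-up each. In the chart with coordinates $u=x/z$ and $z$, we have $F=\{u=0\}$ and
$E=\{z=0\}$, and the ramified branch is the smooth curve
\[
z=u^{q-1}v,\qquad v=z^q/x^{q-1}=c^q(1+q\theta u)+O(u^2).
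\]
The next $q-1$ centers are the successive corners on $E$, each creating a component of
multiplicity $2+1-1=2$. We then reach \eqref{eq:jet} with $k=2$. The arm is $U_q$, with
$E^2=-1-(m-q)-(q-1)=-m$, and its other components are $(-2)$-curves.
\end{proof}

\subsection{The four series}
Write $2\tree{T,T',\dots}$ for a vertex of multiplicity $2$ with the trees $T,T',\dots$
attached. In this notation the graphs of Kodaira's starred fibers are
\begin{equation}\label{eq:kodaira}
{\rm I}^*_{a+b}=2\tree{U_a,U_b},\quad {\rm IV}^*=2\tree{T_3,T_1},\quad
{\rm III}^*=2\tree{T_4},\quad {\rm II}^*=2\tree{T_{7/2}}.
\end{equation}
We call their vertices of multiplicity $1$ \emph{tips}.

\begin{prop}\label{prop:D}
The marked graph of $D$ is the following.
\begin{enumerate}
\item For $H_{\rm Gar}^{\nu_1+\dots+\nu_r}$, it is $2\tree{T_{\nu_1},\dots,T_{\nu_r}}$ with
one mark on the central vertex.
\item For $H_{\rm FS}^{A_5},\dots,H_{\rm KFS}^{4/3+4/3}$, in the order of Table~\ref{table},
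it is ${\rm I}_0^*,\dots,{\rm I}_6^*$ with one mark on each of two tips at opposite ends.
For $H_{\rm NY}^{A_5}$ it is ${\rm I}_1^*$ with one mark on each of two tips at the same end.
For $H_{\rm NY}^{A_4}$ it is ${\rm IV}^*$ with one mark on each of two tips.
\item For $H_{\rm Ss}^{D_6},\dots,H_{\rm KSs}^{3/2+5/4}$, it is
${\rm I}_0^*,\dots,{\rm I}_6^*$ with two marks on one tip.
\item For $H_{\rm VI}^{\rm Mat},\dots,H_{\rm I}^{\rm Mat}$, it is
${\rm I}_0^*,\dots,{\rm I}_4^*,{\rm IV}^*,{\rm III}^*,{\rm II}^*$ with one mark on one tip.
\end{enumerate}
In all cases $C^2=2$. Moreover $K^2=-1$ in case {\rm(4)}, and $K^2=-2$ otherwise.
\end{prop}

\begin{proof}
No center lies on $S$. If $m=2$, then $\sum n_i=5$ and $S$ has one mark. If $m>2$, then
$\sum n_i=4$ and $S$ has none. Let $R_q$ denote the type (c). Let $R_1$ denote $(11)(1)$ or
$(111)(1)$, and let $R_0$ denote the pair of points $21,111$ or $31,1111$. By
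Lemma~\ref{lem:arm}(a), statement (c) of the lemma holds for $R_0$ and $R_1$ too.

(1) If $m=2$, a point where $y$ has a pole of order $\nu$ gives an unmarked $T_\nu$. Two
Garnier systems are listed with $m=3$. For $(2)(1),(1)(1)(1)$, the only mark is on the fiber
over the second point, and seen from this vertex the graph is $2\tree{T_{3/2},T_1,T_1,T_1}$.
For $(((1)(1)))(((1)))$, the only mark is on the pair immediately enclosing $(1)(1)$, and
seen from this vertex the graph is $2\tree{T_{5/2},T_1,T_1}$.

(2) The first seven types are $R_a,R_b$ with
\[
(a,b)=(0,0),\ (1,0),\ (2,0),\ (1,2),\ (3,1),\ (3,2),\ (3,3).
\]
They give $2\tree{U_a,U_b}$ with one mark in each of $U_a$ and $U_b$. The type
$(2)(1),111,111$ gives an unmarked $U_1$ and two marked copies of $T_1$. The type
$((11))((1)),111$ gives $T_3$ and $T_1$, each with one marked tip.

(3) These types consist of $R_a$, which gives $U_a$ with two marks on a tip, together with
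$22,22$ or $(2)(2)$ or $(2)_2$, which gives an unmarked $U_b$ with $b=0,1,2$ respectively.
Here
\[
(a,b)=(0,0),\ (1,0),\ (1,1),\ (2,1),\ (3,1),\ (4,1),\ (4,2).
\]

(4) A pole of order $\nu$ gives $T_\nu$, and the only mark is on the tip corresponding to the
digits $11$. The orders are
\[
1+1+1+1,\quad 2+1+1,\quad 2+2,\quad 2+\tfrac32,\quad \tfrac32+\tfrac32,\quad
3+1,\quad 4,\quad \tfrac72,
\]
and we compare with \eqref{eq:kodaira}.

Next, $C^2=m^2(\sum n_i-2)-\sum\mu^2$. By Lemma~\ref{lem:arm}, the $\mu$ are always the digits
of one of the four Fuchsian types:
\[
\begin{array}{l|l|l}
 & \mu & C^2\\ \hline
m=2 & 11,11,11,11,11 & 12-10\\
m=3 & 21,21,111,111 & 18-16\\
\text{case (3)} & 31,22,22,1111 & 32-30\\
\text{case (4)} & 22,22,22,211 & 32-30
\end{array}
\]
Finally, $-K^2=K\cdot D$ is the number of marks, each counted with the multiplicity of its
component.
\end{proof}

\section{Degeneration of spectral curves}\label{sec:deg}
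We now show that the fiber at infinity has just one component besides those of $D$.

\subsection{The adjoint pencil}
\begin{thm}\label{thm:fiber}
For each of the 40 systems, $|K+C|$ is a pencil whose general member $M$ is a smooth
irreducible curve of genus $K^2+2$. It misses the crossings of $D$, and meets each component
of $D$ transversally, in one point for each mark. The generic degeneration is $D+M$.
\end{thm}

\begin{proof}
We use the following remark twice. If a linear system has no fixed component and its
self-intersection is less than $4$, its general member is smooth. Indeed, by Bertini's
theorem it can be singular only at base points, and two members with a common singular point
have intersection number at least $4$.

\emph{Step 1: the net $|C|$.} Since $C$ misses $D$, we have
$\cO_C(C)\cong\cO_C(K+C)\cong\omega_C$. As $C^2=2$, the arithmetic genus of $C$ is $2$.
Consider the sequences
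\[
0\to\cO_X\to\cO_X(C)\to\omega_C\to0,\qquad
0\to\cO_X(K)\to\cO_X(K+C)\to\omega_C\to0 .
\]
On a rational surface $H^1(\cO_X)=H^0(K)=H^1(K)=0$. Hence $\dim|C|=2$, and $|K+C|$ is a
pencil that restricts isomorphically to $|\omega_C|$. The general member of $|C|$ is
irreducible, smooth and disjoint from $D$, and we now take $C$ to be such a member.
The class $M=K+C$ satisfies
\[
M\cdot C=2,\qquad M\cdot D=-K^2,\qquad M^2=p_a(M)=K^2+2\in\{0,1\}.
\]

\emph{Step 2: $M$ is nef.} Suppose that $M\cdot\Gamma<0$ for an irreducible curve $\Gamma$.
Then $\Gamma^2<0$, because $M$ is effective, and $K\cdot\Gamma<-C\cdot\Gamma\le0$. So
$\Gamma$ is a $(-1)$-curve with $C\cdot\Gamma=0$. Let $f$ be a general fiber of the ruling.
The components of $D$ have self-intersection at most $-2$, and the other components of the
reducible fibers are the last exceptional curves, which meet $C$. Hence $\Gamma\cdot f\ge1$.
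For $L=2K+C-\Gamma$ we obtain
\[
L\cdot f\le-4+m-1<0,\qquad (K-L)\cdot C=-2<0 .
\]
Since $f$ and $C$ are nef, $h^0(L)=h^2(L)=0$. But Riemann--Roch gives
$\chi(L)=1+\frac12L\cdot(L-K)=K^2+3>0$, a contradiction.

\emph{Step 3: the general member of $|M|$.} Write $M=N+Z$, with $N$ the moving part and $Z$
the fixed part. Since $|\omega_C|$ has no base points, $Z\cdot C=0$ and $N\cdot C=2$. So
$N\cdot Z=N\cdot(K-N)+2$, which is even by Riemann--Roch. As $N$ and $M$ are nef,
\[
0\le N\cdot Z\le N\cdot M\le M^2\le1 .
\]
Thus $N\cdot Z=0$ and $Z^2=M\cdot Z\ge0$. The Hodge index theorem, with $Z\cdot C=0$, gives
$Z=0$.

The general member $M$ is therefore smooth. It is also irreducible: otherwise Bertini's
theorem would make it a sum of at least two members of a linear pencil, and then
$h^0(M)\ge3$. For a component $\Gamma$ of $D$, the number $M\cdot\Gamma=K\cdot\Gamma$ is the
number of its marks. If $M^2=0$, the pencil has no base points, so its general member misses
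the crossings and is transversal to every component. If $M^2=1$, the same holds because
$M\cdot D=1$.

\emph{Step 4: the fiber at infinity.} By Lemma~\ref{lem:arm}, the strict transforms of all
the spectral curves of the system belong to $|C|$. Viewed on $X_0$, a section of $\cO_X(C)$
is a polynomial
\[
a_0y^m+a_1(x)y^{m-1}+\dots+a_m(x),\qquad a_0\in\C,
\]
and $a_0=0$ exactly when its divisor contains $S$. The line $\{a_0=0\}$ in $|C|\cong\pr^2$
contains the line $D+|M|$, so the two are equal. The characteristic polynomials have $a_0=1$.
They lie in the complementary affine plane, on which every coefficient is an affine function.
The independent coefficients $h_1,h_2$ are thus affine coordinates on this plane.

A general line in the $(h_1,h_2)$-plane is therefore the pencil spanned by $C$ and $D+M$,
with $C$ and $M$ general. Its base locus $C\cap M$ is a general canonical divisor of $C$, so it
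consists of two distinct points, where $C$ and $M$ meet transversally. These points are not on
$D$. Blowing them up gives a smooth surface fibered over $\pr^1$, whose fiber at infinity is
$D+M$. The self-intersection of $M$ has dropped by $2$, so $M$ is now either a rational
$(-2)$-curve or an elliptic curve. The fiber contains no rational $(-1)$-curve, and hence it is
the fiber of the minimal regular model.
\end{proof}

\subsection{The 40 generic degenerations}
\begin{thm}[Nakamura~\cite{Na}]\label{thm:table}
For each of the 40 autonomous systems, the generic degeneration has the Namikawa--Ueno type
shown in Table~\ref{table}.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:fiber}, we take the graph of Proposition~\ref{prop:D}, add a vertex $M$ of
multiplicity $1$, and join it to each mark. We then read the name from the Appendix.

In case (1) we obtain $2\tree{T_{\nu_1},\dots,T_{\nu_r},T_1}$. Writing $U_0$ for two copies of
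$T_1$, $U_1$ for $T_2$ and $U_2$ for $T_{3/2}$ gives the first 16 rows.

In case (2), a rational curve joins two tips. This gives ${\rm II}_{3-k}$, $k=0,\dots,6$, for
the first seven systems. It gives the type ${\rm II}_{3-1}$ of p.~182 for $H_{\rm NY}^{A_5}$,
and ${\rm IV^*-II_3}$ for $H_{\rm NY}^{A_4}$.

In case (3), a rational curve meets one tip of ${\rm I}_k^*$ in two points. This gives
${\rm I}_2-{\rm I}_k^*-0$, $k=0,\dots,6$.

In case (4), an elliptic curve meets one tip of a Kodaira graph $\mathcal K$. This gives
${\rm I}_0-\mathcal K-1$.
\end{proof}

\begin{eg}
For $H_{\rm Gar}^{9/2}$, the curve $M$ is a fiber of the ruling. It meets $S$, and we obtain
${\rm VII}^*$:
\[
\xymatrix@R=3mm@C=4mm{
 & & & 4\ar@{-}[d]\\
M\ar@{-}[r] & 2S\ar@{-}[r] & 5\ar@{-}[r] & 8\ar@{-}[r] & 7\ar@{-}[r] & 6\ar@{-}[r]
 & 5\ar@{-}[r] & 4\ar@{-}[r] & 3\ar@{-}[r] & 2\ar@{-}[r] & 1
}
\]
For $H_{\rm I}^{\rm Mat}$, the spectral curve in \cite{Na} can be written as
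$w^2-h_1w+h_2=\kappa_2^2x$, where $w=y^2-x^3-\tilde tx$. The adjoint curves are
$w=\text{const}$. They are the spectral curves of the autonomous first Painlev\'e equation.
\end{eg}

\begin{rem}
The table in \cite{Na} also lists the monodromy class, the Dynkin name, the stable type, the
component group $\Phi$ and Ogg's number. These are attributes of the Namikawa--Ueno type,
tabulated in \cite{NU,Liu}, and we do not repeat them. Three entries of that table are
misprinted. The stable type of ${\rm I}^*_{0-0-0}$ should be I, the group $\Phi$ of
${\rm I_2-I_2^*-0}$ should be $(\mathbb Z/2)^3$, and the spectral type of $H_{\rm FS}^{A_3}$
should begin with $(1)_21$, as in \cite[III]{Ka}.
\end{rem}

\begin{table}[p]
\centering\small
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l|l|l|c|}\hline
\text{Hamiltonian} & \text{spectral type} & \text{Namikawa--Ueno type} & \text{page}\\
\hline\hline
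H_{\rm Gar}^{1+1+1+1+1} & 11,11,11,11,11 & {\rm I^*_{0-0-0}} & 155\\
H_{\rm Gar}^{2+1+1+1} & (1)(1),11,11,11 & {\rm I^*_{1-0-0}} & 171\\
H_{\rm Gar}^{3/2+1+1+1} & (2)(1),(1)(1)(1) & {\rm I^*_{2-0-0}} & 171\\
H_{\rm Gar}^{2+2+1} & (1)(1),(1)(1),11 & {\rm I^*_{1-1-0}} & 180\\
H_{\rm Gar}^{3/2+2+1} & (1)_2,(1)(1),11 & {\rm I^*_{1-2-0}} & 180\\
H_{\rm Gar}^{3/2+3/2+1} & (1)_2,(1)_2,11 & {\rm I^*_{2-2-0}} & 180\\
H_{\rm Gar}^{3+1+1} & ((1))((1)),11,11 & {\rm I_0^*-IV^*-(-1)} & 161\\
H_{\rm Gar}^{5/2+1+1} & (((1)(1)))(((1))) & {\rm I_0^*-III^*-(-1)} & 162\\
H_{\rm Gar}^{4+1} & (((1)))(((1))),11 & {\rm III^*-II_0^*} & 178\\
H_{\rm Gar}^{7/2+1} & (((((1)))))_2,11 & {\rm II^*-II_0^*} & 176\\
H_{\rm Gar}^{3+2} & ((1))((1)),(1)(1) & {\rm IV^*-I_1^*-(-1)} & 175\\
H_{\rm Gar}^{5/2+2} & (((1)))_2,(1)(1) & {\rm III^*-I_1^*-(-1)} & 177\\
H_{\rm Gar}^{3/2+3} & (1)_2,((1))((1)) & {\rm IV^*-I_2^*-(-1)} & 175\\
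H_{\rm Gar}^{5/2+3/2} & (((1)))_2,(1)_2 & {\rm III^*-I_2^*-(-1)} & 177\\
H_{\rm Gar}^{5} & ((((1))))((((1)))) & {\rm IX-3} & 157\\
H_{\rm Gar}^{9/2} & (((((((1)))))))_2 & {\rm VII^*} & 156\\ \hline
H_{\rm FS}^{A_5} & 21,21,111,111 & {\rm II_{3-0}} & 171\\
H_{\rm FS}^{A_4} & (11)(1),21,111 & {\rm II_{3-1}} & 183\\
H_{\rm FS}^{A_3} & (1)_21,21,111 & {\rm II_{3-2}} & 183\\
H_{\rm Suz}^{3/2+2} & (11)(1),(1)_21 & {\rm II_{3-3}} & 183\\
H_{\rm KFS}^{3/2+3/2} & (1)_3,(11)(1) & {\rm II_{3-4}} & 183\\
H_{\rm KFS}^{4/3+3/2} & (1)_3,(1)_21 & {\rm II_{3-5}} & 183\\
H_{\rm KFS}^{4/3+4/3} & (1)_3,(1)_3 & {\rm II_{3-6}} & 183\\
H_{\rm NY}^{A_5} & (2)(1),111,111 & {\rm II_{3-1}} & 182\\
H_{\rm NY}^{A_4} & ((11))((1)),111 & {\rm IV^*-II_3} & 175\\ \hline
H_{\rm Ss}^{D_6} & 31,22,22,1111 & {\rm I_2-I_0^*-0} & 171\\
H_{\rm Ss}^{D_5} & (111)(1),22,22 & {\rm I_2-I_1^*-0} & 180\\
H_{\rm Ss}^{D_4} & (2)(2),(111)(1) & {\rm I_2-I_2^*-0} & 180\\
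H_{\rm KSs}^{3/2+2} & (1)_211,(2)(2) & {\rm I_2-I_3^*-0} & 180\\
H_{\rm KSs}^{4/3+2} & (1)_31,(2)(2) & {\rm I_2-I_4^*-0} & 180\\
H_{\rm KSs}^{5/4+2} & (1)_4,(2)(2) & {\rm I_2-I_5^*-0} & 180\\
H_{\rm KSs}^{3/2+5/4} & (1)_4,(2)_2 & {\rm I_2-I_6^*-0} & 180\\ \hline
H_{\rm VI}^{\rm Mat} & 22,22,22,211 & {\rm I_0-I_0^*-1} & 159\\
H_{\rm V}^{\rm Mat} & (2)(11),22,22 & {\rm I_0-I_1^*-1} & 170\\
H_{{\rm III}(D_6)}^{\rm Mat} & (2)(2),(2)(11) & {\rm I_0-I_2^*-1} & 170\\
H_{{\rm III}(D_7)}^{\rm Mat} & (2)(2),(11)_2 & {\rm I_0-I_3^*-1} & 170\\
H_{{\rm III}(D_8)}^{\rm Mat} & (2)_2,(11)_2 & {\rm I_0-I_4^*-1} & 170\\
H_{\rm IV}^{\rm Mat} & ((2))((11)),22 & {\rm I_0-IV^*-1} & 160\\
H_{\rm II}^{\rm Mat} & (((2)))(((11))) & {\rm I_0-III^*-1} & 162\\
H_{\rm I}^{\rm Mat} & (((((11)))))_2 & {\rm I_0-II^*-1} & 160\\ \hline
\end{array}$
\medskip
\caption{The 40 systems and their generic degenerations. Page numbers refer to \cite{NU},
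where the name ${\rm II}_{n-p}$ is used for two different families.}
\label{table}
\end{table}

\appendix
\section*{Appendix. Dual graphs of the Namikawa--Ueno fibers}
We describe the fibers of \cite{NU} named in Table~\ref{table}, in the notation of
Section~\ref{sec:D}. All of them have smooth components and normal crossings. The components
are rational unless we say otherwise.

The first group consists of trees. For $a=0$, the symbol ${\rm I}_0^*$ is written first in
the name.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l||l|l|}\hline
{\rm I}^*_{a-b-0} & 2\tree{U_a,U_b,U_0} & {\rm II^*-II_0^*} & 2\tree{T_{7/2},U_0}\\
{\rm IV}^*-{\rm I}_a^*-(-1) & 2\tree{T_3,U_a,T_1} & {\rm IX-3} & 2\tree{T_5,T_1}\\
{\rm III}^*-{\rm I}_a^*-(-1) & 2\tree{T_{5/2},U_a,T_1} & {\rm VII^*} & 2\tree{T_{9/2},T_1}\\
{\rm III^*-II_0^*} & 2\tree{T_4,U_0} & & \\ \hline
\end{array}
\]
Each fiber of the second group is a Kodaira graph with one more component, of
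multiplicity~$1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
type & Kodaira graph & the extra component\\ \hline
${\rm II}_{3-k}$ (pp.~171, 183) & ${\rm I}_k^*$ & joins two tips at opposite ends\\
${\rm II}_{3-1}$ (p.~182) & ${\rm I}_1^*$ & joins two tips at the same end\\
${\rm IV^*-II_3}$ & ${\rm IV}^*$ & joins two tips\\
${\rm I}_2-{\rm I}_k^*-0$ & ${\rm I}_k^*$ & meets one tip in two points\\
${\rm I}_0-\mathcal K-1$ & $\mathcal K$ & is elliptic and meets one tip once\\ \hline
\end{tabular}
\end{center}

In these cases the graph also determines the monodromy, so the name is unambiguous. Indeed, a
nearby smooth fiber is glued from cyclic covers of the components, whose degrees are the
multiplicities. The cover of a rational component is fixed by the multiplicities of its
neighbors, and the elliptic component has multiplicity $1$. The gluing involves no choice,
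because every cycle of the graph passes through a component of multiplicity $1$.
See \cite{ACDL} for a general comparison of special fibers with Namikawa--Ueno names.

\end{document}
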